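# Tori and commutator presentations of planar graph braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ko and Park conjectured that, for a planar graph $\Gamma$, the braid groups $B_n\Gamma$ with $n\ge3$ and the pure braid group $P_3\Gamma$ can be presented by commutator relators exactly when $\Gamma$ contains no theta graph with four edges. We show that the conjecture fails in both directions, and we determine, for each of these groups, all planar graphs for which such a presentation exists. Neither answer can be expressed by forbidden subgraphs. The proofs localize the second homology of the configuration spaces, modulo tori, at the vertices of the graph.

*Mathematics Subject Classification:* 20F36, 55R80, 20F05, 05C10.

## 1. Introduction

The fundamental groups of the configuration spaces
$$F_n(\Gamma)=\{(x_1,\dots,x_n)\in\Gamma^n: x_i\ne x_j\text{ for }i\neq j\},\qquad U_n(\Gamma)=F_n(\Gamma)/\Sigma_n$$
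of a graph $\Gamma$ are its pure braid group $P_n\Gamma$ and its braid group $B_n\Gamma$. Motions in disjoint parts of $\Gamma$ commute. This paper asks when relations of commutation suffice to present these groups.

### 1.1. The Ko–Park conjecture

A group is *commutator-related* if it has a presentation whose relators are products of commutators. It is *simple-commutator-related* if each relator can be taken to be a single commutator of two words.

For planar $\Gamma$, Ko and Park proved that $B_n\Gamma$ is commutator-related, and that $B_2\Gamma$ and $P_2\Gamma$ are simple-commutator-related [KP12, Thms. 4.6, 4.8]. Write $\Theta_k$ for the graph with two vertices joined by $k$ edges. Since $B_3\Theta_4$ and $P_3\Theta_4$ are surface groups of higher genus, the second statement does not extend to three particles. Their paper ends with the following.

**Conjecture** (Ko–Park). *For a planar graph $\Gamma$, the groups $B_n\Gamma$ for $n\ge3$ and $P_3\Gamma$ are simple-commutator-related if and only if $\Gamma$ does not contain $\Theta_4$.*

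### 1.2. The classification

Throughout the introduction, $\Gamma$ has no bivalent vertices and is not an interval or a circle. A *channel* between distinct vertices $u$ and $v$ is a component of $\Gamma\setminus\{u,v\}$ whose closure contains both. A channel is *thin* if it is a single open edge.

**Theorem A.** *Let $\Gamma$ be planar and $n\ge3$. Then $B_n\Gamma$ is simple-commutator-related if and only if no two vertices are joined by four or more channels.*

The *blocks* of $\Gamma$ are its separating edges and its maximal subgraphs without a cut point. To *double* an edge is to add one edge parallel to it. We call a block *standard* if it is

1. a single edge, a loop, $\Theta_2$ or $\Theta_3$; or
2. obtained, by doubling some of the edges, from a polygon with at least three sides or from a subdivision of a $3$-connected simple graph.

Every vertex of $\Gamma$ lying on a block counts as a vertex of that block.

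**Theorem B.** *For a planar graph $\Gamma$, the following are equivalent.*

1. *The group $P_3\Gamma$ is simple-commutator-related.*
2. *The group $H_2(F_3(\Gamma))$ is generated by classes represented by tori.*
3. *Every block of $\Gamma$ is standard.*

**Corollary C.** *The Ko–Park conjecture is false in both directions.*

1. *Let $\Lambda$ be obtained from $K_4$ by cutting one edge into two pendant edges. Then $\Lambda$ is planar and contains no $\Theta_4$, but $P_n\Lambda$ is not simple-commutator-related for any $n\ge3$.*
2. *The graph of the octahedron is planar and contains $\Theta_4$, but its groups $P_3$ and $B_n$, for all $n\geq3$, are simple-commutator-related.*

Of the four implications in the conjecture, only the "if" direction for $B_n\Gamma$ survives. Since $\Lambda$ embeds in $K_4$, and $\Theta_4$ in the octahedron, neither property passes to subgraphs.

### 1.3. Tori and germs

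By Hopf's formula, a commutator-related group is simple-commutator-related exactly when tori generate its second homology (§2). We study a $2$-cycle of three particles by filling it in $\Gamma^3$ and recording the germs of the filling at the triple collisions $(v,v,v)$. If these germs come from a cycle of $\Gamma^3$, the class is a sum of tori. If the germs at two vertices disagree, a map to a space without essential tori shows that it is not.

We treat unordered configurations in §3 and ordered ones in §4. In §5 we construct the generating sets that complete the proof of Theorem B. We do not classify the groups $P_n\Gamma$ for $n\ge4$, which lie outside the conjecture.

### 1.4. Relation to previous work

Commutator presentations of $B_n\Gamma$ were known for trees, by work of Farley and Sabalka (see [FS12]), and for graphs without $\Theta_3$ [KLP16]. Theorem A relies on the generators for $H_2(U_n(\Gamma))$ found by An and Knudsen [AK22]. The graph $\Lambda$ shows that the direct ordered analogue of their theorem is false.

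Chettih and Lütgehetmann [CL18] proved that products generate the ordered homology of trees with loops, and they gave non-product classes for other graphs. Our spaces $Y_n$ are a form of their configuration spaces with sinks. The use of planar faces and of homology relative to the configuration space goes back to the work of Barnett and Farber on two particles [BF09]. Lemma 2.1 is a form of the Hopf-type formula for the Bogomolov multiplier [Mor12]. A different property, generation of $H^*(U_n(\Gamma))$ in degree one, is classified in [An26].

### 1.5. Conventions

Graphs are finite and connected, and may have loops and multiple edges. Bivalent vertices of $\Gamma$ are suppressed unless we subdivide explicitly. A vertex is *essential* if its valence is at least three.

If $\Gamma$ has an essential vertex, then $F_n(\Gamma)$ and $U_n(\Gamma)$ are connected and aspherical. They are then homotopy equivalent to finite complexes of dimension at most the number of essential vertices [Abr00, Ghr01, Świ01]. Homology is integral unless otherwise stated, and paths are composed from left to right.

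## 2. Toral classes

A class in $H_2(X)$ is *toral* if it is a sum of classes represented by maps $T^2\to X$. Continuous maps and transfers along finite covers preserve toral classes. We relate these classes to presentations, and then build a space in which they all vanish.

### 2.1. Commutators and tori

**Lemma 2.1.** *A finitely presented group $G$ is simple-commutator-related if and only if it is commutator-related and every class in $H_2(G)$ is toral.*

*Proof.* Let $G=F/R$ with $F$ free and $R\subseteq[F,F]$, so that $F$ has finite rank. Hopf's formula gives $H_2(G)=R/[F,R]$. If $s,t\in F$ have commuting images, then by naturality the torus they span represents the class of $[s,t]$, up to sign.

Let $N$ be the subgroup generated by the commutators that lie in $R$. It is normal and contains $[F,R]$, so $N/[F,R]$ is the subgroup of toral classes. Hence all classes are toral if and only if $R$ is normally generated by commutators. In that case finitely many commutators suffice, because $G$ is finitely presented. ∎

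### 2.2. A target without tori

Fix $k\ge2$, and let $u,v$ be the vertices of $\Theta_k$. Let $Y_n\subseteq\Theta_k^n$ consist of the tuples with at most one coordinate equal to $u$ and at most one equal to $v$.

**Lemma 2.2.** *Every toral class in $H_2(Y_3)$ is zero.*

*Proof.* Subdivide $\Theta_k$ at the midpoints of its edges. Let $Y'$ be the union of the cubes in which at most one factor meets $u$ and at most one meets $v$.

The space $Y_3$ deformation retracts to $Y'$. Indeed, let $s_i\in[0,1]$ measure how far particle $i$ has advanced from a midpoint toward $u$, and let $m<1$ be the second largest of these numbers. Move $s_i$ linearly to $\max(0,s_i-m)/(1-m)$, and do the same at $v$.

An edge of $Y'$ moves one particle in the star of $u$ or in the star of $v$. A square combines one move of each type, made by different particles. Links are therefore simple bipartite graphs, so $Y'$ is nonpositively curved.

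Suppose that $\pi_1(Y')$ contains $\mathbb Z^2$. By the flat torus theorem [BH99, II.7.1], the universal cover contains a flat plane, which is a grid of squares. Each row and each column of the grid has a moving particle, and the particle of any row differs from that of any column. There are only three particles, so either all rows or all columns have the same one. A grid line then gives an infinite path without backtracking of this particle in the star of $u$ or of $v$. This is impossible.

Thus $Y'$ is aspherical and every homomorphism $\mathbb Z^2\to\pi_1(Y')$ has cyclic image. The claim follows. ∎

We will often use that $H_j(\Theta_k^j)=H_1(\Theta_k)^{\otimes j}$ maps isomorphically to the local homology at $(u,\dots,u)$, and likewise at $(v,\dots,v)$.

### 2.3. Four channels

**Proposition 2.3.** *If two vertices of $\Gamma$ are joined by at least four channels, then $H_2(U_n(\Gamma))$ and $H_2(F_n(\Gamma))$ contain non-toral classes for every $n\ge3$.*

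*Proof.* Call the vertices $u$ and $v$. Arcs in four different channels form a subgraph $\Theta\cong\Theta_4$, and there is a retraction $\Gamma\to\Theta$ under which $u$ and $v$ have no further preimages. Applying it to the first three particles gives a map $\pi:F_n(\Gamma)\to Y_3$. By Lemma 2.2, it suffices to find a class in $H_2(U_n(\Theta);\mathbb Q)$ whose transfer has nonzero image under $\pi$. We use rational coefficients in the rest of the proof.

The space $Y_3$ is the intersection of two open sets covering $\Theta^3$. One forbids double occupancy of $u$, and the other forbids it at $v$. They miss $(u,u,u)$ and $(v,v,v)$ respectively, so the Mayer–Vietoris map $H_3(\Theta^3)\to H_2(Y_3)$ is injective. The $\Sigma_3$-invariants of its source are $\Lambda^3H_1(\Theta)\ne0$. This gives an invariant class $\theta\ne0$ in $H_2(Y_3)$. Also $H_2(Y_2)=0$, since $Y_2$ misses $(u,u)$.

Map $Y_3$ to $Y_n$ by placing the new particles at a midpoint, and sum the $\Sigma_n$-translates of the image of $\theta$. Projection to the first three coordinates sends this sum to $3!\,(n-3)!\,\theta$, because every other term factors through $Y_2$. Invariant classes are identified with classes of the quotient. It therefore remains to show that $U_n(\Theta)\to Y_n/\Sigma_n$ is surjective on homology.

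Identify each open edge with $(0,1)$ and put $w(x)=x(1-x)$. Move the particles $x_1\le\dots\le x_j$ on that edge linearly to
$$x_i+\frac{w(x_i)}n\sum_{l<i}w(x_l).$$
These points lie in $(0,1)$ and are strictly increasing in $i$. The rule remains continuous as a particle reaches a vertex. So the identity of $Y_n/\Sigma_n$ is homotopic to a map into $U_n(\Theta)$. ∎

## 3. Unordered configurations

We prove Theorem A. The main point is that the class carried by a copy of $\Theta_4$ becomes toral once two of its arcs lie in the same channel.

### 3.1. The Świątkowski complex

For a vertex $v$, let $V_v$ be the group spanned by differences of half-edges at $v$. Let $E$ be the set of edges, and write $e(h)$ for the edge containing a half-edge $h$. Consider the differential graded algebra
$$K=\mathbb Z[E]\otimes\Lambda\Big(\bigoplus_vV_v\Big),\qquad \partial(h-h')=e(h)-e(h').$$
Edges have degree $0$, elements of $V_v$ have degree $1$, and both have weight $1$.

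The reduced Świątkowski complex $S\subseteq K$ is spanned by the monomials with at most one factor from each $V_v$. Its weight $n$ part computes $H_*(U_n(\Gamma))$, naturally for embeddings of graphs and for the removal of bivalent vertices [ADK19, Thm. 4.5, Prop. 4.9]. Multiplication by an edge is induced by a continuous map $U_n(\Gamma)\to U_{n+1}(\Gamma)$ [ADK20], so it preserves toral classes.

The group $H_2(U_3(\Theta_4))$ is infinite cyclic [KP12, Ex. 4.3]. A *$\Theta_4$-class* is the image of a generator under an embedding $\Theta_4\to\Gamma$.

**Theorem 3.1** ([AK22, Thm. 1.1]). *For planar $\Gamma$, the $\mathbb Z[E]$-module $\bigoplus_nH_2(U_n(\Gamma))$ is generated by $\Theta_4$-classes and by products of two degree one classes with disjoint supports.*

### 3.2. Theta classes

A cycle $z\in H_1(\Gamma)$ has a *germ* $z_v\in V_v$, which records its outflow along the half-edges at $v$. We identify $z$ with the cycle $\sum_vz_v\in K$. Then each $\xi\in\Lambda^3H_1(\Gamma)$ is a cycle of $K$, with germs $\xi_v\in\Lambda^3V_v$.

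Let $\rho_v(\xi)$ be the part of $\xi$ of degree at least two in $V_v$. The chain $\partial\rho_v(\xi)=-\partial(\xi-\rho_v(\xi))$ has degree at most one in $V_v$ and in every other $V_w$. It is therefore a cycle of $S$, and we denote its class by $\theta_v(\xi)\in H_2(U_3(\Gamma))$. Since $\xi-\sum_v\rho_v(\xi)$ lies in $S$, we have
$$\sum_v\theta_v(\xi)=0.\tag{1}$$

**Lemma 3.2.** *If $\xi_v=0$, then $\theta_v(\xi)$ is toral.*

*Proof.* The kernel of $\Lambda^3H_1(\Gamma)\to\Lambda^3V_v$ is spanned by products $zz'C$, where $C$ is a circle missing $v$. For such a product, $\partial\rho_v=\partial(z_vz'_v)\,C$. This cycle comes from the disjoint union of $C$ and a small star at $v$. The configuration spaces of a star and of a circle are homotopy equivalent to graphs, so the claim follows from the Künneth formula. ∎

**Lemma 3.3.** *Let $A_0,\dots,A_3$ be arcs from $u$ to $v$ forming a copy of $\Theta_4$. If two of them lie in the same channel, then the associated $\Theta_4$-class is toral.*

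*Proof.* Put $z^i=A_i-A_0$ and $\xi=z^1z^2z^3$. The complex $S$ of $\Theta_4$ has no chains of degree three. In that complex, the coefficient of $z^2_uz^3_v$ in $\partial\rho_u(\xi)$ is a difference of two edges. So this cycle is primitive and generates $H_2(U_3(\Theta_4))$. By naturality, the $\Theta_4$-class in $\Gamma$ is $\pm\theta_u(\xi)$.

Suppose that $A_0$ and $A_1$ share a channel. Then some cycle $z$ satisfies $z_u=z^1_u$ and $z_v=0$. The element $\xi'=zz^2z^3$ has the same germ as $\xi$ at $u$, and it has germ zero at $v$. At any other vertex the germs of $z^2$ and $z^3$ are linearly dependent, so the germ of $\xi'$ vanishes there too. By Lemma 3.2 and (1), the classes $\theta_u(\xi-\xi')$ and $\theta_u(\xi')=-\sum_{w\ne u}\theta_w(\xi')$ are both toral. ∎

*Proof of Theorem A.* If some pair of vertices has four channels, apply Proposition 2.3 and Lemma 2.1. Otherwise Lemma 3.3 applies to every $\Theta_4$-class, so all of $H_2(U_n(\Gamma))$ is toral by Theorem 3.1. The group $B_n\Gamma$ is commutator-related [KP12, Thm. 4.6], and Lemma 2.1 finishes the proof. ∎

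## 4. Three ordered particles

In this section $\Gamma$ is embedded in $S^2$ and has an essential vertex. We prove the homological part of Theorem B.

**Theorem 4.1.** *Every class in $H_2(F_3(\Gamma))$ is toral if and only if every block of $\Gamma$ is standard.*

### 4.1. Relative cycles and their germs

Orient the edges, and divide each into ten *segments*. The words "vertex" and "edge" continue to refer to $\Gamma$, and we call the vertices of the subdivision *nodes*. For $n\le3$, the union $D_n$ of the products of pairwise disjoint closed cells is a deformation retract of $F_n(\Gamma)$ [Abr00].

We view elements of $Z=H_1(\Gamma)$ as functions on segments that satisfy Kirchhoff's law at each node. A cycle *avoids* a subgraph if it vanishes on every segment meeting that subgraph. Let $Z_v$ be the group of germs of cycles at a vertex $v$. It consists of the functions on the segments at $v$ whose outflow into each component of $\Gamma\setminus v$ is zero. In particular, it is a direct summand of the group of all such functions.

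A tuple of cells *collides* if two of its members meet. We call an element of $H_3(\Gamma^3,D_3)$ a *relative cycle*. It is an integer function $c$ on colliding triples of segments that satisfies Kirchhoff's law at every colliding triple made of one node and two segments. Its boundary is a class $\partial c\in H_2(F_3(\Gamma))$. Each $\tau\in Z^{\otimes3}$ gives a relative cycle whose boundary is zero.

If segments $\varepsilon$ and $\varepsilon'$ meet, then $c(\varepsilon,\varepsilon',-)$ is a cycle, and similarly in the other slots. Hence the restriction of $c$ to triples of segments at a vertex $v$ is an element $c_v\in Z_v^{\otimes3}$. We call it the *germ* of $c$ at $v$. It is the image of $c$ in the local homology at $(v,v,v)$.

By Kirchhoff's law, the cycle $c(\varepsilon,\varepsilon,-)$ is the same for all segments $\varepsilon$ of an edge. Consequently
$$c_v(e_1,e_2,e_3)=c_w(e_1,e_2,e_3)\tag{2}$$
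whenever $e_1,e_2,e_3$ are edges joining distinct vertices $v$ and $w$, and at least two of them are equal.

### 4.2. Cycles without germs

Every cycle is a combination $\sum_fa_f\,\partial f$ of face boundaries, with coefficients unique up to a common constant. If the cycle avoids a connected subgraph $A$, then $a_f$ is constant on the faces whose closures meet $A$. The *expansion at $A$* is the one in which this constant is zero.

**Lemma 4.2.** *Modulo toral classes, every class in $H_2(F_3(\Gamma))$ is the boundary of a relative cycle.*

*Proof.* Let $z$ be a $2$-cycle of $D_2$. The cycle $z(\varepsilon,-)$ avoids $\varepsilon$. Let $\lambda_f(\varepsilon)$ be the coefficient of $\partial f$ in its expansion at $\varepsilon$. For the segments at a node $x$, these are all expansions at $x$. So $\lambda_f$ satisfies Kirchhoff's law, and $z=\sum_f\lambda_f\times\partial f$ with $\lambda_f$ disjoint from $\bar f$. Hence $z$ is a sum of products of two disjoint circles, as in [BF09].

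Each such product lifts to a torus in $F_3(\Gamma)$ on which the third particle is at rest. After subtracting such tori, any given class projects to zero in the three copies of $H_2(\Gamma^2)$, and hence in $H_2(\Gamma^3)$. The exact sequence of the pair gives the claim. ∎

**Lemma 4.3.** *If all germs of a relative cycle $c$ vanish, then $\partial c$ is toral.*

*Proof.* For a segment $\varepsilon$ of an edge $e$, the cycle $c(\varepsilon,\varepsilon,-)$ depends only on $e$ and avoids both ends of $e$. So it avoids all of $e$. If $\varepsilon$ and $\varepsilon'$ meet at a bivalent node, then $c(\varepsilon,\varepsilon',-)$ is this same cycle. If they meet at a vertex $v$, then $c(\varepsilon,\varepsilon',-)$ avoids $v$, and so vanishes on all edges at $v$. In every case it avoids $\varepsilon\cup\varepsilon'$.

It follows that $c=c^{12}+c^{13}+c^{23}$, where $c^{ij}$ is the restriction of $c$ to the triples whose $i$th and $j$th segments meet. Let $\lambda_f(\varepsilon,\varepsilon')$ be the coefficient of $\partial f$ in the expansion of $c(\varepsilon,\varepsilon',-)$ at $\varepsilon\cup\varepsilon'$. Then $c^{12}=\sum_f\lambda_f\times\partial f$, and $\lambda_f$ is a $2$-chain in $(\Gamma\setminus\bar f)^2$.

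For a node $x$ of $\varepsilon'$, the terms in Kirchhoff's law at $(x,\varepsilon')$ are all expansions at $x$. So $\partial\lambda_f$ vanishes on colliding cells, and it is a $1$-cycle in $F_2(\Gamma\setminus\bar f)$. Thus $\partial c^{12}=\sum_f\partial\lambda_f\times\partial f$ is a sum of products of $1$-cycles with disjoint supports. The same holds for $c^{13}$ and $c^{23}$. ∎

### 4.3. Gluing germs

**Lemma 4.4.** *Suppose that every block is standard. Then any family $c_v\in Z_v^{\otimes3}$ satisfying (2) is the family of germs of some $\tau\in Z^{\otimes3}$.*

*Proof.* The group $Z_v$ is a direct sum over the blocks at $v$. Consider a tensor of three cycles lying in blocks at $v$, not all the same. Its germ vanishes at every other vertex, since two blocks share at most one vertex. Subtracting such tensors reduces us to a single block $B$, which may have bivalent vertices.

An edge or a loop presents no condition. For a polygon, $\Theta_2$ or $\Theta_3$, each germ determines an element of $Z^{\otimes3}$, and (2) says that these elements agree.

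Next let $B$ be a subdivision of a $3$-connected graph. The germs at bivalent vertices are determined by (2), so we may suppress these vertices. Two distinct faces now meet in at most a vertex or an edge. If $e$ lies between faces $f$ and $g$, then $\partial f\otimes\partial f\otimes\partial g$ has value $\pm1$ on $(e,e,e)$ and $0$ on every other triple $(e',e',e')$. So we may assume that $c_v(e,e,e)=0$ for all $v$ and $e$.

Let $f_1,\dots,f_d$ be the germs of the face boundaries around $v$, in cyclic order. They generate $Z_v$ and sum to zero. If three of these faces have no common edge, then they have no common vertex except $v$. The corresponding tensor $f_i\otimes f_j\otimes f_l$ can then be realized without changing any other germ. Let $T\subseteq Z_v^{\otimes3}$ be the span of these tensors.

Insert $\sum_lf_l=0$ in one slot. This shows that, modulo $T$, the six words using both $f_i$ and $f_{i+1}$ agree up to sign, and that $f_i^{\otimes3}$ is a combination of such words. So $Z_v^{\otimes3}/T$ is generated by the $d$ elements $f_i\otimes f_i\otimes f_{i+1}$. Evaluation on the triples $(e,e,e)$ sends these to a basis of $\mathbb Z^d$. Hence $c_v\in T$, which finishes this case.

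Finally, we induct on the number of doubled edges. Let $e_1,e_2$ be a doubled pair joining $v$ to $w$. The complement of $\bar e_1\cup\bar e_2$ in $B$ is connected. Fix an arc from $w$ to $v$ through it, and let $P\subseteq Z$ be spanned by the two circles that this arc forms with $e_1$ and $e_2$. Let $\pi_v:Z_v\to P$ be the map preserving the values on $e_1$ and $e_2$.

A germ in $\ker\pi_v$ extends to a cycle avoiding $w$. So there is a section $s_v:Z_v\to Z$ such that $s_v-\pi_v$ takes values in cycles avoiding $w$. Define $\pi_w$ and $s_w$ in the same way. By (2), we have $\pi_v^{\otimes3}c_v=\pi_w^{\otimes3}c_w$. Therefore
$$\tau=s_v^{\otimes3}c_v+s_w^{\otimes3}c_w-\pi_v^{\otimes3}c_v$$
has germs $c_v$ and $c_w$.

Let $q$ fold $e_2$ onto $e_1$. The family $q_*c$ satisfies (2), so by induction it is realized by some $\tau'$. Then $\tau'+\tau-q_*\tau$ realizes $c$. ∎

Lemmas 4.2–4.4 prove the "if" part of Theorem 4.1.

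### 4.4. Cutting germs

Suppose that $u$ and $v$ are joined by $k\ge2$ channels. Choose a map $p_{uv}:\Gamma\to\Theta_k$ sending $u$ and $v$ to the two vertices, each channel into its own open edge, and the other components of $\Gamma\setminus\{u,v\}$ into the first open edge.

**Lemma 4.5.** *Let $\tau\in Z^{\otimes3}$, and let $U$ be a set of vertices. Assume the following.*

1. *For every edge $e$ from $U$ to a vertex $w\notin U$, the cycles $\tau(e,e,-)$, $\tau(e,-,e)$ and $\tau(-,e,e)$ avoid $w$.*
2. *There are vertices $u\in U$ and $v\notin U$, joined by at least two channels, with $(p_{uv})_*\tau\ne0$.*

*Then $H_2(F_3(\Gamma))$ contains a non-toral class.*

*Proof.* We construct a relative cycle whose germs agree with those of $\tau$ on $U$ and vanish at all other vertices.

Let $e$ and $w$ be as in assumption 1. If $w$ is a leaf, the three cycles vanish and we set $\eta_e=0$. Otherwise let $h$ be the half-edge of $e$ at $w$. Choose two further half-edges $h'\ne h''$ at $w$, and set $\eta_e=(h-h')\otimes(h-h'')$.

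For segments $\varepsilon,\varepsilon'$ containing a node $x$, define a cycle
$$z^{12}(\varepsilon,\varepsilon')=\begin{cases}\tau(\varepsilon,\varepsilon',-)&\text{if $x\in U$, or $x$ is interior to an edge with an end in $U$,}\\ \sum_e\eta_e(\varepsilon,\varepsilon')\,\tau(e,e,-)&\text{if $x$ is a vertex outside $U$,}\\0&\text{otherwise.}\end{cases}$$
The sum runs over the edges from $U$ to $x$. When $\varepsilon=\varepsilon'$, the two choices of $x$ give the same result, because the only nonzero diagonal entry of $\eta_e$ is a $1$ at $h$. Define $z^{13}$ and $z^{23}$ likewise. When $\varepsilon_i$ meets $\varepsilon_j$, set
$$c(\varepsilon_1,\varepsilon_2,\varepsilon_3)=z^{ij}(\varepsilon_i,\varepsilon_j)(\varepsilon_l),\qquad\{i,j,l\}=\{1,2,3\}.$$

If two of these prescriptions apply, the union of the three segments is connected. If this union contains a vertex $w\notin U$, every cycle involved avoids $w$, and all prescriptions give zero. Otherwise they all give the value of $\tau$, or they all give zero. So $c$ is well defined.

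At a colliding triple made of a node and two segments, either the segments meet or the node lies on one of them. Kirchhoff's law holds in the first case because the values of $z^{ij}$ are cycles. It holds in the second because $\tau$ and the $\eta_e$ satisfy it. Thus $c$ is a relative cycle with the stated germs.

The map $p_{uv}$ sends $(\Gamma^3,F_3(\Gamma))$ to $(\Theta_k^3,Y_3)$. If $\partial c$ were toral, then by Lemma 2.2 the image of $c$ would come from $H_3(\Theta_k^3)$. This image vanishes locally at $(v,v,v)$, so it would be zero. But at $(u,u,u)$ it agrees with $(p_{uv})_*\tau\neq0$. ∎

**Proposition 4.6.** *If two vertices are joined by three channels of which at most one is thin, then $H_2(F_3(\Gamma))$ contains a non-toral class.*

*Proof.* Choose arcs $A_0,A_1,A_2$ from $u$ to $v$ in the three channels, with $A_1$ and $A_2$ in channels that are not thin. Put $z^i=A_i-A_0$ and
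$$\tau=(z^1-z^2)\otimes(z^1\otimes z^2-z^2\otimes z^1),\qquad U=\{u\}.$$
For the first edge of $A_0$, the three cycles in Lemma 4.5 are zero. For the first edge of $A_1$, they are multiples of $z^2$. That edge ends at an interior vertex of $A_1$, which $z^2$ avoids. The case of $A_2$ is symmetric, and other edges give zero. Finally, $z^1$ and $z^2$ have independent images under $p_{uv}$. So Lemma 4.5 applies. ∎

*Proof of the "only if" part of Theorem 4.1.* Assume that all classes are toral, and let $B$ be a block. By Proposition 2.3, if $B$ has three parallel edges then $B=\Theta_3$. So we may assume that $B$ is obtained by doubling edges of a simple $2$-connected plane graph $B_0$ with at least three vertices. Distinct channels of $B_0$ lie in distinct channels of $\Gamma$. By Proposition 4.6, any two vertices of $B_0$ are therefore joined by at most two channels in $B_0$.

We claim that any two closed faces $f\neq g$ of $B_0$ have empty or connected intersection. Otherwise let $U$ be the vertex set of one component of $f\cap g$, and put $\tau=\partial f\otimes\partial f\otimes\partial g$. Consider an edge $e$ from $U$ to $w\notin U$.

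- If $e$ is not on $f$, the three cycles in Lemma 4.5 vanish.
- If $e$ is on $f$, then it is not on $g$, and the only nonzero cycle is $\partial g$. This cycle avoids $w$. For otherwise $e$ would be a chord of $\partial g$, and $e$ and the two arcs of $\partial g$ would lie in three different channels.

Take vertices $u\in U$ and $v\in(f\cap g)\setminus U$. A closed curve through $u$, $f$, $v$ and $g$ separates the two arcs of $\partial f$, and also the two arcs of $\partial g$. So $\partial f$ and $\partial g$ have nonzero images under $p_{uv}$. Lemma 4.5 now gives a contradiction, which proves the claim.

Suppose that $B_0$ is not a polygon, and suppress its bivalent vertices. The result has no parallel edges, since these would give three channels. If it had a separating pair $\{u,v\}$, this pair would have exactly two channels, neither of them a single edge. The two faces between these channels contain $u$ and $v$, so by the claim they share an arc from $u$ to $v$. The interior vertices of such an arc are bivalent, so the arc is a third channel. This is impossible. Hence $B_0$ is a subdivision of a $3$-connected graph, and $B$ is standard. ∎

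## 5. Generators for pure braid groups

It remains to prove the following.

**Theorem 5.1.** *If $\Gamma$ is planar and every block is standard, then $P_3\Gamma$ is commutator-related.*

We begin with $\Theta_3$ and $K_4$, pass to all standard blocks by adding edges, and then join blocks at cut vertices. The interval and the circle are allowed in this section.

### 5.1. Frames

A *frame* of a space $X$ is a finite set of points meeting every component, together with finitely many paths between them that generate the fundamental groupoid on these points. We regard it as a graph $Q$ mapping to $X$. A frame is *minimal* if $b_1(Q)=b_1(X)$.

If $X$ is connected and has a minimal frame, then $\pi_1(Q)\to\pi_1(X)$ is a surjection inducing an isomorphism on abelianizations. So $\pi_1(X)$ is commutator-related. We freely enlarge a frame by a new point and one path leading to it, which does not change $b_1(Q)$.

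Let $\Gamma$ be obtained from a graph $\Gamma'$ by attaching an arc $e$ at distinct points $u$ and $v$. A *crossing* is a path in which one particle traverses $e$ while the others rest in $\Gamma'\setminus\{u,v\}$.

**Lemma 5.2.** *A frame of $F_3(\Gamma')$ extends to a frame of $F_3(\Gamma)$ by adding, for each particle, one crossing for each component of $F_2(\Gamma'\setminus\{u,v\})$.*

*Proof.* Take a piecewise linear path with endpoints in $F_3(\Gamma')$. Let $j\geq1$ be the largest number of particles simultaneously in the interior of $e$, and consider a maximal period with $j$ particles there. After a homotopy, the outside particles never occupy both $u$ and $v$ during this period.

Whenever both points are free, we may insert an exit and a re-entry at either end of $e$. This divides the period into pieces of two kinds.

- A particle enters and leaves at the same end, which the outside particles avoid. It may wait at that end instead.
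- A particle enters at one end and a particle leaves at the other, while the outside particles rest. If $j\ge2$, we may perform the exit first. If $j=1$, the piece is a crossing.

By descending induction on $j$, the path is a product of crossings and paths in $F_3(\Gamma')$. Two crossings by the same particle, with resting configurations in the same component, differ by paths in $F_3(\Gamma')$. ∎

### 5.2. The graphs $\Theta_3$ and $K_4$

Draw $\Theta_3$ with top vertex $u$, bottom vertex $v$ and edges $L,M,R$. Start with three particles on $M$. Let $\ell$ move the top particle of $M$ through $u$ into $L$, and let $\ell'$ move the lowest particle of $L$ through $v$ into $M$. Define $r$ and $r'$ likewise using $R$. A move at $u$ commutes with a move at $v$ made by a different particle. Put
$$a=\ell\ell',\qquad b=rr',\qquad\sigma=\ell r\ell^{-1}r^{-1},\qquad\beta=\ell^2b\ell^{-2}.$$
Commuting moves gives $\sigma b=\ell b\ell^{-1}$, and then
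$$a\sigma a^{-1}\sigma b=\ell\,\ell'(\ell r\ell^{-1})\ell'^{-1}\,r'\ell^{-1}=\beta.\tag{3}$$

A subscript $ijk$ denotes the lift to $F_3$ that starts with the particles in the order $i,j,k$ from the top. Thus $a_{ijk}$ and $b_{ijk}$ end at $jki$, and $\sigma_{ijk}$ ends at $jik$. The lift $\beta_{ijk}$ is a loop in which $k$ runs around $M\cup R$ while $i$ and $j$ wait on $L$.

**Lemma 5.3.** *The lifts of $a,\sigma,\beta$ form a minimal frame of $F_3(\Theta_3)$. So do the lifts of $a,b,\sigma$.*

*Proof.* The lifts of $a$ form a frame for the circle $L\cup M$. The crossings along $R$ are the lifts of $b$, $\sigma b$ and $\beta$. By Lemma 5.2 and (3), both sets are frames, with first Betti number $13$. Gal's formula [Gal01] gives $\chi(F_3(\Theta_3))=-12$. As the homotopy dimension is at most two, we have $b_1(F_3(\Theta_3))\ge13$. ∎

**Lemma 5.4.** *The group $P_3K_4$ is generated by twelve elements.*

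*Proof.* Form $K_4$ by joining interior points $p\in L$ and $q\in R$. Let $x$ send the top particle around the triangle $upq$, and let $y$ send the bottom particle around $vpq$. Both $xb$ and $ay$ send the top particle along $upqv$, so
$$x_{ijk}=a_{ijk}\,y_{jki}\,b_{ijk}^{-1}.\tag{4}$$
By Lemmas 5.2 and 5.3, the lifts of $a,b,\sigma,y$ form a frame. We use three commutations of a triangle with an exchange at the opposite vertex.

First, $y$ commutes with $\sigma$, so
$$y_{ijk}\,\sigma_{ijk}=\sigma_{ijk}\,y_{jik}.\tag{5}$$

Second, $\sigma'=a^{-1}b^{-1}\sigma^{-1}ab=\ell'^{-1}r'^{-1}\ell'r'$ is an exchange at $v$, so it commutes with $x$. This gives
$$x_{ijk}\,\sigma'_{ijk}=\sigma'_{ijk}\,x_{ikj},\qquad\sigma'_{ijk}=a_{kij}^{-1}\,b_{jki}^{-1}\,\sigma_{kji}^{-1}\,a_{kji}\,b_{jik}.\tag{6}$$

Third, consider $\lambda=x\sigma^{-1}ax^{-1}a^{-1}$. It equals $(xr)\ell(xr)^{-1}\ell^{-1}$, where $r$ stops above $q$ and $\ell$ stops below $p$. So $\lambda$ brings the top two particles onto $L$, exchanges them at $p$, and returns them. It therefore commutes with $\beta$. We obtain
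$$\beta_{123}\,\lambda_{123}=\lambda_{123}\,\beta_{213},\qquad\beta_{ijk}=a_{ijk}\,\sigma_{jki}\,a_{ikj}^{-1}\,\sigma_{ikj}\,b_{kij},\tag{7}$$
$$\lambda_{123}=x_{123}\,\sigma_{213}^{-1}\,a_{213}\,x_{132}^{-1}\,a_{213}^{-1}.\tag{8}$$

Now take the following seventeen paths:

- the lifts of $a$ other than $a_{321}$;
- the lifts of $\sigma$ other than $\sigma_{213}$;
- the lifts of $b$ and $y$ with subscripts $123$, $231$ and $312$;
- the path $\lambda_{123}$.

They generate the missing lifts in this order.

1. Relation (5) gives the other three lifts of $y$.
2. Relation (7) gives $b_{321}$.
3. Now $\sigma'_{132}$ and $\sigma'_{231}$ are available. So (6) gives $x_{132}$ and $x_{213}$, and (4) gives $b_{132}$ and $b_{213}$.
4. Relation (8) gives $\sigma_{213}$.
5. Now $\sigma'_{312}$ is available. So (6) gives $x_{321}$, and (4) gives $a_{321}$.

The resulting frame has six points and seventeen paths, so its first Betti number is twelve. ∎

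### 5.3. Standard blocks

**Proposition 5.5.** *If the planar graph $\Gamma$ is a single standard block, then $F_3(\Gamma)$ has a minimal frame.*

*Proof.* The interval and the circle are immediate, and $\Theta_3$ is Lemma 5.3.

Suppose that $\Gamma$ is $3$-connected. If $\Gamma\ne K_4$, then deleting a suitable edge $e$ leaves a subdivision of a $3$-connected graph [BG69]. The complement of $\bar e$ is connected and has an essential vertex, so Lemma 5.2 adds three generators when $e$ is restored. By induction and Lemma 5.4, the group $P_3\Gamma$ is generated by $3b_1(\Gamma)+3$ elements.

On the other hand, $H^1(\Gamma^3)$ and the three planar winding numbers span a subgroup of this rank in $H^1(F_3(\Gamma))$. To see their independence, evaluate them on full twists in a small star and on loops of one particle. So the frame is minimal.

Now let $\Gamma$ be obtained by doubling $m$ edges of $\Gamma_0$, which is a polygon or a subdivision of a $3$-connected graph. In the polygon case $m\ge2$, since $\Gamma$ has no bivalent vertices. Add the new edges one at a time. For a doubled pair $e,e'$ with $e\subseteq\Gamma_0$, form a copy of $\Theta_3$ with $M=e$, $R=e'$ and $L\subseteq\Gamma_0$. The complement of $\bar e\cup\bar e'$ is connected, so the crossings required by Lemma 5.2 can be taken in this $\Theta_3$. By Lemma 5.3, it suffices to add the six lifts of $\sigma$ and the six lifts of $\beta$ for each pair.

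Three lifts of $\beta$ per pair are redundant. Indeed, any exchange of $i$ and $j$ away from $\bar e\cup\bar e'$ conjugates $\beta_{ijk}$ to $\beta_{jik}$. Such an exchange exists in the graph already built, except for the first two pairs on a polygon. These two pairs do not share both endpoints, so we may choose the top vertex of each to lie off the other. The exchange needed for either pair is then a lift of the other pair's $\sigma$, up to paths in $F_3(\Gamma_0)$.

Thus a minimal frame of $F_3(\Gamma_0)$ extends to a frame of $F_3(\Gamma)$ by $9m$ paths. We check that this frame is minimal.

Let $q:\Gamma\to\Gamma_0$ be the folding map. For each doubled pair and each $i\ne j$, the conditions that $x_i$ is interior to $e$, $x_j$ is interior to $e'$ and $q(x_j)=x_i$ define a closed two-sided *wall* in $F_3(\Gamma)$. The walls are disjoint. The lift $\sigma_{ijk}$ has intersection number $\pm1$ with the corresponding wall, and zero with all others. The lifts of $\beta$ meet no wall, and they are detected by the passages of each particle through the midpoint of $e'$. These $9m$ cocycles vanish on $F_3(\Gamma_0)$ and are dual to the new paths. So it suffices to show that $H_1(F_3(\Gamma_0))$ injects into $H_1(F_3(\Gamma))$.

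In the $3$-connected case, the cohomology classes used above extend to $F_3(\Gamma)$, which proves this.

In the polygon case, $F_3(\Gamma_0)$ is equivalent to two circles, one for each cyclic order. Off the walls, the points $q(x_i)$ are distinct and have a cyclic order. On a wall, the map $q(x_1)$ to the circle $\Gamma_0$ is nullhomotopic, because it either stays in an edge or never agrees with a map that does. By Mayer–Vietoris, some class in $H^1(F_3(\Gamma))$ restricts to the degree of $q(x_1)$ where the order is positive, and to zero where it is negative. There is a similar class with the orders reversed. These two classes detect the two circles. ∎

### 5.4. Cut vertices

Let $v$ be a point of $\Gamma$, with a chosen half-edge $h$ at $v$. For a loop $\gamma$ in $\Gamma\setminus v$, let $\gamma_{ijk}$ be the loop in which $i$ traverses $\gamma$ while $j$ and $k$ rest on $h$ very near $v$, with $j$ nearer. Let $D\subseteq H_1(F_3(\Gamma))$ be spanned by all differences $\gamma_{ijk}-\gamma_{ikj}$.

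**Definition 5.6.** The pair $(\Gamma,v)$ is *good* if, for some $h$, there is a finite set $C$ of loops with a common base point, lying in the component of $\Gamma\setminus v$ that contains $h$, such that

1. the differences with $\gamma\in C$ span $D$; and
2. some minimal frame of $F_3(\Gamma)$ contains the $6|C|$ loops $\gamma_{ijk}$ with $\gamma\in C$.

If $D=0$, we take $C=\varnothing$, and the definition asks only for a minimal frame.

We recall the decomposition of $F_3(\Gamma)$ as a graph of spaces at $v$ (compare [Ghr01]). Its vertex spaces are the components of $F_3(\Gamma\setminus v)$ and the components of the subspace where $v$ is occupied. Each component $X$ of the second kind has one incident edge for each half-edge at $v$. This edge has edge space $X$, and it is attached at its other end by pushing the particle at $v$ into that half-edge. Writing $\mathcal G$ for the underlying graph, we have an exact sequence
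$$0\to M\to H_1(F_3(\Gamma))\to H_1(\mathcal G)\to0.$$
Here $M$ is the sum of the first homology groups of the vertex spaces, modulo the identifications made by the edges. Note that $D\subseteq M$.

**Lemma 5.7.** *Let $\Gamma=\Gamma_1\vee_v\Gamma_2$, with $v$ essential in $\Gamma$. If both pairs $(\Gamma_s,v)$ are good, then $F_3(\Gamma)$ has a minimal frame.*

*Proof.* We use the subscript $s$ for the data of $\Gamma_s$. The graphs $\mathcal G_1$ and $\mathcal G_2$ are disjoint subgraphs of $\mathcal G$. Let $R_s$ be the component of $\Gamma\setminus v$ containing $h_s$, and choose a third half-edge $h_3$ at $v$. Call an edge of $\mathcal G$ *special* if it pushes a particle into $h_3$ while one other particle lies in $R_1$ and one in $R_2$. There are six special edges.

Choose base points in the vertex spaces. Form $Q$ by adding to the two given frames an arbitrary lift of each edge outside $\mathcal G_1\cup\mathcal G_2$.

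We claim that $Q$ without its special edges generates all vertex groups. It is enough to consider a component $X'\times X''$ of $F_3(\Gamma\setminus v)$, where $X'$ holds two particles in $\Gamma_s$ and $X''$ holds one in $\Gamma_{3-s}$.

- Moving the single particle through $v$ into $h_s$ uses no special edge. It conjugates $\pi_1(X')$ into the groupoid of $F_3(\Gamma_s)$.
- One of the two particles of $X'$ can be moved to $v$ along an edge that is not special. Indeed, if a special edge would do this, then one of the two lies in $R_s$, and we may use $h_s$ instead. Continuing into $h_{3-s}$ conjugates $\pi_1(X'')$ into a two-particle factor, which we have just treated.

Direct factors are normal, so the choice of lifts does not affect either step. This proves the claim. In particular $Q$ is a frame, and
$$b_1(Q)=b_1(\mathcal G)+\operatorname{rk}M_1+\operatorname{rk}M_2.$$

Suppose that $C_s\ne\varnothing$, and let $ijk$ be a cyclic permutation of $123$. Keep $i$ at the base point of $C_s$, with $j$ and $k$ on $h_s$. Move $j$ to $h_{3-s}$, then $k$ to $h_3$, then $j$ back, and then $k$ back. This path conjugates $\gamma_{ijk}$ to $\gamma_{ikj}$ for every $\gamma\in C_s$.

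The path crosses exactly one special edge, once, and different choices of $s$ and $i$ give different special edges. By the claim, we may replace the lift of that edge by this path. We may then delete the loops $\gamma_{ikj}$. The resulting frame has first Betti number
$$b_1(\mathcal G)+\sum_s\big(\operatorname{rk}M_s-3|C_s|\big).\tag{9}$$

To bound $b_1(F_3(\Gamma))$ from below, define a map $M\to M_s/D_s$ as follows. Given a loop in a vertex space, remove the particles outside $\Gamma_s\setminus v$, and reinsert them at rest in $\Gamma_s$ very near $v$. The position of one resting particle near $v$ does not affect the homology class. The positions of two affect it only by an element of $D_s$. So the rule is well defined and respects the edge identifications.

This map restricts to the quotient map on $M_s$ and to zero on $M_{3-s}$. Hence $M$ surjects onto $M_1/D_1\oplus M_2/D_2$. Since $\operatorname{rk}D_s\le3|C_s|$, the number (9) is at most $b_1(F_3(\Gamma))$. So the frame is minimal. ∎

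**Remark 5.8.** The frame just constructed contains the given frame of $F_3(\Gamma_s)$ whenever $C_s=\varnothing$. It also contains the lifts of the non-special edges outside $\mathcal G_1\cup\mathcal G_2$, and these lifts were arbitrary.

*Proof of Theorem 5.1.* We prove a stronger statement by induction on the number of edges: the pair $(\Gamma,v)$ is good whenever $v$ is not interior to a doubled edge of a block with at least three vertices.

If $\Gamma$ is split at a cut vertex, both parts have fewer edges and standard blocks, and the cut vertex is an allowed point of each. So $F_3(\Gamma)$ has a minimal frame, by Proposition 5.5 or Lemma 5.7.

It remains to consider $D$. It vanishes if $v$ is essential, or if $\Gamma$ is an interval or a circle. Otherwise $v$ lies on a unique edge $e$. A circle that misses an essential endpoint of $e$ contributes nothing to $D$, since the resting particles can be exchanged at that endpoint. There are three cases.

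*The edge $e$ has two distinct essential endpoints and is not in a block $\Theta_3$.* Then its endpoints have at most one channel besides $e$. So $H_1(\Gamma\setminus v)$ is spanned by circles that miss one endpoint, and $D=0$.

*The edge $e$ lies in a block $\Theta_3$.* Take $L=e$ in Lemma 5.3, and let $C$ consist of the circle formed by the other two edges. The corresponding loops $\gamma_{ijk}$ are the lifts of $\beta$, up to change of base point. Their differences span $D$. The graph $\Gamma$ is obtained from this block by wedging at its two essential vertices, so by Remark 5.8 these loops remain in a minimal frame.

*The edge $e$ is a loop or a pendant edge at an essential vertex $w$.* Write $\Gamma=\Gamma'\vee_w\bar e$. In each component $R$ of $\Gamma'\setminus w$, fix a half-edge $h_R$ at $w$. For every other half-edge $h'$ at $w$ in $R$, choose a loop $\gamma$ that leaves $w$ along $h'$ and returns through $R$ along $h_R$. Let $C$ be the set of these loops. Together with the circles missing $w$, they span $H_1(\Gamma\setminus v)$, so their differences span $D$.

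Now apply Lemma 5.7 at $w$. Each $\gamma_{ijk}$ projects to a circuit of two non-special edges of $\mathcal G$, labelled $h'$ and $h_R$. They start at the vertex space with $i$ at $w$ and $j,k$ on $e$ in the given order. Choose the lift of the first edge to be $\gamma_{ijk}$ followed by the lift of the second. By Remark 5.8, both lifts lie in a minimal frame, and we may replace the first by $\gamma_{ijk}$. Distinct loops replace distinct lifts. Thus $(\Gamma,v)$ is good. ∎

### 5.5. Conclusion of the proofs

*Proof of Theorem B.* Lemma 2.1 shows that (1) implies (2). Theorem 4.1 shows that (2) and (3) are equivalent. If they hold, then Theorem 5.1 and Lemma 2.1 give (1). ∎

*Proof of Corollary C.* The graph $\Lambda$ has no vertex of valence four, so it contains no $\Theta_4$. The two vertices of $K_4$ not on the edge that was cut are joined by three channels in $\Lambda$, only one of them thin. By Proposition 4.6, there is a non-toral class in $H_2(F_3(\Lambda))$.

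Inserting particles at a leaf gives a homotopy section of the forgetful map $F_n(\Lambda)\to F_3(\Lambda)$. So $H_2(F_n(\Lambda))$ also contains a non-toral class, and Lemma 2.1 gives the first statement.

The graph of the octahedron is planar and $3$-connected, and two opposite vertices are joined by four internally disjoint arcs. It is a standard block, and any two of its vertices have at most two channels. Theorems A and B give the second statement. ∎
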